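\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\par\smallskip\noindent\textbf{Proof. }}{\hfill$\Box$\par\medskip}

\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\vp}{\varphi}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof that Read's space has no proximinal subspaces of codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subspace $H$ of a Banach space $X$ is called ``proximinal'' if every point of
$X$ has a nearest point in $H$. A closed hyperplane has this property exactly
when it is the kernel of a norm-attaining functional, so the Bishop--Phelps
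theorem provides every Banach space with plenty of proximinal hyperplanes.

Singer asked whether proximinal subspaces of larger finite codimension must
exist too. Read answered in the negative, by renorming $c_0$ so that no subspace
of finite codimension $n\ge2$ is proximinal.

We give a short, elementary proof of this theorem, for Read's own norm. We
exhibit one sequence of vectors $(\mathbf{y}_m)$ such that, for every
norm-attaining functional $\vp$, the numbers $\vp(\mathbf{y}_m)$ converge to
$\pm\nm{\vp}$. The limit is linear in $\vp$, so a vector space of norm-attaining
functionals embeds isometrically in the real line. This gives Read's theorem,
and also Rmoutil's strengthening of it.
\end{abstract}

\section{Introduction.}

For the Bishop--Phelps theorem see \cite{BP}. Singer's question is Problem~2.1
of \cite{S}, and Read's solution is \cite{R}. His proof computes the one-sided
G\^ateaux derivatives of the norm, shows that they are approximately linear,
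applies weak-* separation, and ends with a dimension count in $l^\infty/c_0$.
Rmoutil \cite{Rm} deduced from Read's theorem that the norm-attaining
functionals on the same space contain no two-dimensional subspace; that
deduction was shortened in \cite{KLM}.

The simplest earlier solution of Singer's problem that we know is due to Kadets,
L\'opez, Mart\'{\i}n and Werner \cite{KLMW}, and is developed further in
\cite{M}. It uses a family of norms which does not include Read's. One finds a
dense operator range in $l^1$ with no nonzero finitely supported element, maps
$l^1$ injectively into it so that the unit vectors go to a dense set of
directions, decomposes the dual ball of the resulting norm, and compares the
sign patterns of three functionals. The proof below needs none of these steps.
It sums a geometric series, and then changes one coordinate of one vector.

Several ingredients are borrowed. The estimate in Lemma~\ref{limit} is a
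one-coordinate form of Read's discovery that suitably rescaled coordinates of a
functional record signs \cite[\S\S3--4]{R}. We work directly with norm-attaining
functionals, as in \cite{KLMW}, and the passage from these to proximinality in
\S\ref{end} is standard \cite[Proposition~III.4]{G}. Vectors whose coordinates
form a geometric progression are familiar from Klee's overcomplete sequences
\cite{K}, and the device of making $\bu_k$ large enough to outweigh $e_{a_k}$
occurs in \cite[proof of Theorem~4.2]{Rm}. What appears to be new is that one
subsequence of Read's functionals, fixed in advance, serves for all vectors at
once. This turns the dual norm of a norm-attaining functional into the modulus
of a linear expression, and no sign patterns have to be compared. No result of
the papers just cited is assumed.

Scalars are real, as in \cite{R}. A functional $\vp\in X^*$ is
\emph{norm-attaining} if $\vp(\bx)=\nm{\vp}$ for some $\bx\in X$ with
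$\nm{\bx}=1$. We write $\nm{\cdot}_0$ for the supremum norm of $c_0$,
$\nm{\cdot}_1$ for the norm of $l^1$, $\sprod{\cdot}{\cdot}$ for the pairing
between these spaces, and $e_1,e_2,\ldots$ for the unit vectors of either.

Here is Read's construction. Take any sequence $(\bu_k)_{k=1}^\infty$ of
finitely supported rational sequences in which each such sequence occurs
infinitely often. Take any positive integers $a_1<a_2<\cdots$ such that
\begin{equation}\label{growth}
\supp\bu_k\subset[1,a_k)\quad\text{and}\quad\nm{\bu_k}_1\le a_k
\qquad\text{for all }k.
\end{equation}
Put $\bv_k=\bu_k-e_{a_k}$, and for $\bx\in c_0$ put
\begin{equation}\label{norm}
\nm{\bx}=\nm{\bx}_0+\sum_{l=1}^\infty 2^{-a_l^2}|\sprod{\bx}{\bv_l}|.
\end{equation}
This norm is equivalent to $\nm{\cdot}_0$, because $\nm{\bv_l}_1\le1+a_l$ and
$\sum_n(1+n)2^{-n^2}<\infty$. From now on $X=(c_0,\nm{\cdot})$, and $X^*$
carries the norm dual to \eqref{norm}.

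\begin{thm}[Read]\label{main}
No subspace of $X$ of finite codimension $n\ge2$ is proximinal.
\end{thm}

\section{The first nonzero coordinate}

Choose indices $k_1<k_2<\cdots$ such that
\[
\bu_{k_m}=(m^m,m^{m-1},\ldots,m^2,m,0,0,\ldots),
\]
and let $K=\{k_1,k_2,\ldots\}$. Far enough along $K$, the sign of
$\sprod{\bx}{\bv_k}$ is decided by the first nonzero coordinate of $\bx$.

\begin{lemma}\label{sign}
Let $\bx\in c_0$ be nonzero, and suppose its first nonzero coordinate $x_r$ is
positive. Then $\sprod{\bx}{\bv_k}>0$ for all sufficiently large $k\in K$.
\end{lemma}

\begin{proof}
If $k=k_m$ and $m>r$, then
\[
\frac{\sprod{\bx}{\bv_k}}{m^{m-r+1}}
=x_r+\frac{x_{r+1}}{m}+\cdots+\frac{x_m}{m^{m-r}}-\frac{x_{a_k}}{m^{m-r+1}}
\ \ge\ x_r-\frac{\nm{\bx}_0}{m-1},
\]
and the right-hand side is positive for large $m$.
\end{proof}

\section{A linear formula for the dual norm}

\begin{lemma}\label{limit}
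If $\vp\in X^*$ is norm-attaining, then the limit
\[
L(\vp)=\lim_{k\to\infty,\ k\in K}2^{a_k^2}\vp(e_{a_k})
\]
exists, and $|L(\vp)|=\nm{\vp}$.
\end{lemma}

\begin{proof}
The assertion is trivial for $\vp=0$ and is preserved by scalar multiplication,
so we may suppose that $\nm{\vp}=\nm{\bx}=\vp(\bx)=1$. Replacing $(\vp,\bx)$ by
$(-\vp,-\bx)$ if necessary, we may also suppose that the first nonzero
coordinate of $\bx$ is positive. Since $\bx\in c_0$, and by Lemma~\ref{sign},
every sufficiently large $k\in K$ satisfies
\begin{equation}\label{large}
|x_{a_k}|<\nm{\bx}_0\quad\text{and}\quad\sprod{\bx}{\bv_k}>0.
\end{equation}
Fix such a $k$, and replace $\bx$ by $\bx+te_{a_k}$ in \eqref{norm}. For all
sufficiently small $|t|$, conditions \eqref{growth} and \eqref{large} tell us
what happens to each term.
\begin{itemize}
\item The supremum norm does not change, since $|x_{a_k}|<\nm{\bx}_0$.
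\item The terms with $l<k$ do not change, since $\supp\bv_l\subset[1,a_l]$.
\item The term with $l=k$ changes by exactly $-2^{-a_k^2}t$, since
$\sprod{\bx}{\bv_k}>0$ and $\sprod{e_{a_k}}{\bv_k}=-1$.
\item A term with $l>k$ changes by at most $2^{-a_l^2}a_l|t|$, since
$|\sprod{e_{a_k}}{\bv_l}|=|\sprod{e_{a_k}}{\bu_l}|\le a_l$.
\end{itemize}
For $l>k$ we have $a_l^2-a_k^2=(a_l-a_k)(a_l+a_k)\ge a_l$. So the changes of the
last kind add up to at most $2^{-a_k^2}\veps_k|t|$, where
$\veps_k=\sum_{n>a_k}n2^{-n}$. As $\nm{\vp}=1$ and $\vp(\bx)=\nm{\bx}$, we get
\[
t\,\vp(e_{a_k})\ \le\ \nm{\bx+te_{a_k}}-\nm{\bx}\ \le\ 2^{-a_k^2}(-t+\veps_k|t|).
\]
This holds for small $t$ of both signs, and therefore
\[
|2^{a_k^2}\vp(e_{a_k})+1|\le\veps_k.
\]
Since $\veps_k\to0$, the limit $L(\vp)$ exists and equals $-1$.
\end{proof}

We obtain Rmoutil's theorem \cite[Theorem~4.2]{Rm} at once.

\begin{cor}\label{dim}
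If every element of a linear subspace $\Phi\subset X^*$ is norm-attaining, then
$\dim\Phi\le1$.
\end{cor}

\begin{proof}
By Lemma~\ref{limit}, $L$ is defined on all of $\Phi$. The map
$L:\Phi\to\mathbb{R}$ is linear, being a pointwise limit of linear maps, and it
is injective because $|L(\vp)|=\nm{\vp}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

Let $H\subset X$ be a proximinal subspace of finite codimension $n\ge1$. Then
$H$ is closed, since a point at distance zero from $H$ must equal its nearest
point in $H$. So the annihilator $H^\perp\subset X^*$ is isometrically the dual
of $X/H$, and has dimension $n$.

Let $\vp\in H^\perp$. The unit sphere of $X/H$ is compact, so $\vp$ takes the
value $\nm{\vp}$ on some coset of quotient norm $1$. By proximinality this coset
has an element $\bx$ of least norm; thus $\nm{\bx}=1$ and $\vp(\bx)=\nm{\vp}$.
Hence every element of $H^\perp$ is norm-attaining, and Corollary~\ref{dim}
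gives $n=1$.\hfill$\Box$

\end{document}
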